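\documentclass[11pt,notitlepage,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Local compactness for nonlocal $p$-energies\\ with general L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the space $\cD^{\nu,p}(\R^N)$ of all $u\in L^p(\R^N)$ for which
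\[
\cE_{\nu,p}(u)=\int_{\R^N}\int_{\R^N}|u(x+z)-u(x)|^p\,dx\,d\nu(z)
\]
is finite, where $\nu$ is an arbitrary, possibly singular, measure with $\min\{1,|\cdot|^p\}\in L^1(\nu)$. For every $p\in(1,\infty)$, we determine exactly when the embedding $\cD^{\nu,p}(\R^N)\hookrightarrow L^p(\R^N)$ is locally compact. This was known if $\nu$ has a density or if $p=2$. For $1<p\le2$, the condition is that $\int|1-e^{i\xi\cdot z}|^p\,d\nu(z)\to\infty$ as $|\xi|\to\infty$. For $p>2$, this condition is not sufficient, and the correct one is that $\int|1-e^{i\xi\cdot z}|^2g(z)\,d\nu(z)\to\infty$ for some weight $g\in L^{p/(p-2)}(\nu)$. For $p=1$, our necessary and sufficient conditions differ by a logarithmic factor. We also show that local compactness depends on $p$, and that it is equivalent to a nonvanishing alternative for bounded sequences.
\end{abstract}

\section{Introduction}\label{sec:intro}

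This paper is concerned with compactness properties of the nonlocal energies
\[
\cE_{\nu,p}(u)=\int_{\R^N}\|\Delta_zu\|_p^p\,d\nu(z),\qquad \Delta_zu:=u(\cdot+z)-u .
\]
Here $1\le p<\infty$, $\|\cdot\|_p$ is the norm of $L^p(\R^N)$, and $\nu$ is a nonnegative Borel measure on $\R^N$ such that
\[
(A_p)\qquad \nu(\{0\})=0\qquad\text{and}\qquad \int_{\R^N}\min\{1,|z|^p\}\,d\nu(z)<\infty .
\]
No symmetry or absolute continuity is required. The associated Banach space is
\[
\cD^{\nu,p}(\R^N):=\{u\in L^p(\R^N)\::\:\cE_{\nu,p}(u)<\infty\},\qquad \|u\|:=\bigl(\|u\|_p^p+\cE_{\nu,p}(u)\bigr)^{1/p},
\]
and $(A_p)$ ensures that it contains $C_c^\infty(\R^N)$. For a measurable set $K\subset\R^N$, we write $R_Ku=1_Ku$. As in \cite{JW}, the embedding
\begin{equation}\label{eq:emb}
\cD^{\nu,p}(\R^N)\hookrightarrow L^p(\R^N)
\end{equation}
is called \emph{locally compact} if $R_K:\cD^{\nu,p}(\R^N)\to L^p(\R^N)$ is compact whenever $K$ is compact.

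For $p=2$ and $d\nu=j\,dz$ with an even kernel $j$, Jarohs and Weth \cite[Theorem 1.1]{JW} proved that \eqref{eq:emb} is locally compact if and only if $j\notin L^1(\R^N)$. Their theorem has since been extended in two directions. First, the same criterion holds for all $p\in[1,\infty)$ as long as $\nu$ has a density, see Foghem \cite[Theorem 3.81]{F1}, \cite[Theorem 6.2]{F2} and Bessas and Stefani \cite[Section 2]{BS}. Second, for $p=2$ and a general symmetric measure $\nu$, Endal, Jakobsen and M{\ae}hlen \cite{EJM} showed that compactness on bounded domains holds if and only if the symbol $\int(1-\cos(\xi\cdot z))\,d\nu(z)$ tends to infinity as $|\xi|\to\infty$, see also \cite[Appendix E]{AEJM}.

To our knowledge, no criterion is available for general $\nu$ and $p\ne2$, and neither method applies there. The first one relies on the local compactness of the convolution with a cut-off of the kernel, which fails e.g.\ for atomic measures. The second one relies on Plancherel's theorem. Our main result settles the question for all measures and all $p\in(1,\infty)$. To state it, we put
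\[
a_\xi(z):=|1-e^{i\xi\cdot z}|\qquad\text{for }\xi,z\in\R^N .
\]

\begin{thm}\label{thm:main}
Let $1<p<\infty$, and let $\nu$ satisfy $(A_p)$.
\begin{enumerate}
\item[(i)] If $p\le2$, then the embedding \eqref{eq:emb} is locally compact if and only if
\begin{equation}\label{eq:plane}
\lim_{|\xi|\to\infty}\int_{\R^N}a_\xi^p\,d\nu=\infty .
\end{equation}
\item[(ii)] If $p>2$, then the embedding \eqref{eq:emb} is locally compact if and only if there exists a nonnegative function $g\in L^{\frac{p}{p-2}}(\nu)$ with
\begin{equation}\label{eq:weight}
\lim_{|\xi|\to\infty}\int_{\R^N}a_\xi^2\,g\,d\nu=\infty .
\end{equation}
\end{enumerate}
\end{thm}

Condition \eqref{eq:plane} says that plane waves of high frequency have large energy, and it is necessary for every $p\ge1$. By (i), plane waves are the only obstruction to compactness if $1<p\le2$. For $p>2$, random superpositions of plane waves are a further obstruction, and (ii) shows that there is no other one. In this range, local compactness is always inherited from a quadratic form, namely the one associated with the measure $g\,d\nu$.

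The main step in the proof of (i) is the inequality
\begin{equation}\label{eq:key-intro}
\int_{\R^N}a_\xi(z)^p\,|\widehat{Mu}(\xi)|^2\,d\xi\le C_p\|\Delta_zu\|_p^p\qquad\text{for }u\in L^p(\R^N),\ z\in\R^N,\ 1<p\le2,
\end{equation}
where $Mu=|u|^{p/2}\sign u$ is the Mazur map. Since $C_p$ does not depend on $z$, this inequality can be integrated against any measure. It is a finite difference counterpart of Mironescu's result \cite{Mi} that $u\mapsto|u|^\alpha$ maps $W^{1,p}$ into $W^{\alpha,p/\alpha}$ for $0<\alpha<1<p$, and we prove it by a maximal function argument in the spirit of Hedberg \cite{He}. The use of the Mazur map to pass between exponents is familiar from Matou\v{s}ek's work \cite{Mat} on Poincar\'e inequalities on graphs. The weight in (ii) is found by a separation argument modeled on Maurey's change of density \cite{Mau}.

Inequality \eqref{eq:key-intro} is false for $p=1$, see Remark~\ref{rem:p1}. At this endpoint, we have the following.

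\begin{thm}\label{thm:one}
Let $p=1$, and let $\nu$ satisfy $(A_1)$. Then \eqref{eq:plane} is necessary for the local compactness of \eqref{eq:emb}. It is sufficient that
\begin{equation}\label{eq:dini}
\lim_{|\xi|\to\infty}\int_{\R^N}a_\xi\,\omega(a_\xi)\,d\nu=\infty
\end{equation}
for some nondecreasing function $\omega:[0,\pi]\to[0,\infty)$ with $\int_0^\pi\frac{\omega(t)}{t}\,dt<\infty$.
\end{thm}

One may take $\omega(t)=(\log\frac4t)^{-1-\eps}$ with any $\eps>0$. We do not know whether \eqref{eq:plane} alone is sufficient for $p=1$, so the characterization remains incomplete for this one exponent. Theorems~\ref{thm:main} and~\ref{thm:one} contain the known criterion for kernels for all $p\ge1$, see Remark~\ref{rem:density}.

For kernels, the criterion does not involve $p$. Our next result shows that singular measures behave differently, and that the two cases of Theorem~\ref{thm:main} cannot be merged. Let $e_1,\dots,e_N$ be the coordinate vectors, and for $s\in\R$ let
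\[
\nu_s:=\sum_{m=1}^N\sum_{k=1}^\infty k^s\,\delta_{z_ke_m}\qquad\text{with}\quad z_k:=\frac{2\pi}{k!}.
\]
These measures satisfy $(A_p)$ for every $p\ge1$.

\begin{thm}\label{thm:example}
Let $1\le p<\infty$ and $\nu=\nu_s$. Then \eqref{eq:plane} holds if and only if $p<s$, whereas \eqref{eq:emb} is locally compact if and only if
\[
p<\min\Bigl\{s,\ \frac{2(s+1)}{3}\Bigr\}.
\]
\end{thm}

Thus every number in $(1,\infty)$ is the critical exponent of some measure. Moreover, for each $p>2$, the measures $\nu_s$ with $p<s\le\frac{3p}{2}-1$ satisfy \eqref{eq:plane} although local compactness fails.

In \cite[Theorems 1.2 and 1.3]{JW}, local compactness is used to obtain compactness on sets of finite measure and a nonvanishing alternative related to the one of Lions \cite{Lio}. The proofs there use estimates for the killing measure of the kernel. We show that both properties are in fact equivalent to local compactness, so they are characterized by Theorem~\ref{thm:main} as well. We put $Q_k:=k+[0,1)^N$ for $k\in\Z^N$.

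\begin{thm}\label{thm:equiv}
Let $1\le p<\infty$, and let $\nu$ satisfy $(A_p)$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The embedding \eqref{eq:emb} is locally compact.
\item[(b)] The operator $R_\Omega:\cD^{\nu,p}(\R^N)\to L^p(\R^N)$ is compact for every measurable set $\Omega$ with $|\Omega\cap Q_k|\to0$ as $|k|\to\infty$.
\item[(c)] Every bounded sequence $(u_n)_n$ in $\cD^{\nu,p}(\R^N)$ has one of the following properties.
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{n\to\infty}\int_{\{|u_n|\ge\eps\}}|u_n|^p\,dx=0$ for every $\eps>0$.
\item[(ii)] There are $x_n\in\R^N$ and $u\in\cD^{\nu,p}(\R^N)\setminus\{0\}$ such that $u_n(\cdot+x_n)\to u$ in $L^p_{loc}(\R^N)$ along a subsequence.
\end{enumerate}
\end{enumerate}
\end{thm}

The class of sets in (b) includes all sets of finite measure. It cannot be enlarged, as one sees by translating a fixed test function.

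The article is structured as follows. Section~\ref{sec:suff} contains the sufficiency parts of Theorems~\ref{thm:main} and~\ref{thm:one}, and Section~\ref{sec:nec} the necessity parts. The measures $\nu_s$ are studied in Section~\ref{sec:example}, and Theorem~\ref{thm:equiv} is proved in Section~\ref{sec:nonvan}.

Functions are real-valued unless stated otherwise, and $B_R$ is the open ball of radius $R$ around the origin. The Fourier transform is normalized to be unitary on $L^2(\R^N)$, so that
\begin{equation}\label{eq:planch}
\|\Delta_zv\|_2^2=\int_{\R^N}a_\xi(z)^2|\hat v(\xi)|^2\,d\xi\qquad\text{for }v\in L^2(\R^N),\ z\in\R^N .
\end{equation}

\section{Local compactness}\label{sec:suff}

In this section we prove that \eqref{eq:plane}, \eqref{eq:weight} and \eqref{eq:dini} are sufficient in their respective ranges of $p$. We let $1\le p<\infty$ and consider the map
\[
M:L^p(\R^N)\to L^2(\R^N),\qquad Mu=|u|^{p/2}\sign u .
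\]
It is bijective with $\|Mu\|_2^2=\|u\|_p^p$, and both $M$ and $M^{-1}$ are continuous by the standard continuity theorem for superposition operators. We also need the inequality
\begin{equation}\label{eq:pointwise}
\bigl||a|^{\frac p2}\sign a-|b|^{\frac p2}\sign b\bigr|\le\max\{2,\tfrac p2\}\,|a|^{\frac p2-1}|a-b|\qquad\text{for $a,b\in\R$ with }|b|\le|a|\ne0 .
\end{equation}
By homogeneity, it suffices to check it for $a=1$. In this case, it follows from $1-b^{p/2}\le\max\{1,\frac p2\}(1-b)$ if $b\ge0$, and from $1+|b|^{p/2}\le2\le2(1-b)$ if $b<0$.

The following lemma transfers the classical Fourier criterion for compactness in $L^2$ (cf.\ \cite{Pe}) to $L^p$.

\begin{lemma}\label{lem:transfer}
Suppose that there is a measurable function $m:\R^N\to[0,\infty]$ with $m(\xi)\to\infty$ as $|\xi|\to\infty$ and
\[
L:=\sup_{\|u\|\le1}\int_{\R^N}m(\xi)\,|\widehat{Mu}(\xi)|^2\,d\xi<\infty .
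\]
Then the embedding \eqref{eq:emb} is locally compact.
\end{lemma}

\begin{proof}
Let $K\subset\R^N$ be compact, and let $V:=\{Mu:\|u\|\le1\}$, which is a bounded subset of $L^2(\R^N)$. Let $S_R$ be the Fourier multiplier with symbol $1_{B_R}$. Since $S_R$ is the convolution with a function in $L^2(\R^N)$, the operator $R_KS_R$ is Hilbert--Schmidt on $L^2(\R^N)$. Hence $R_KS_R(V)$ is relatively compact. Moreover,
\[
\sup_{v\in V}\|R_Kv-R_KS_Rv\|_2^2\le\frac{L}{\inf_{|\xi|\ge R}m(\xi)}\to0\qquad\text{as }R\to\infty .
\]
So $R_K(V)$ is totally bounded in $L^2(\R^N)$. Since $R_Ku=M^{-1}R_KMu$ and $M^{-1}$ is continuous, the set $\{R_Ku:\|u\|\le1\}$ is relatively compact in $L^p(\R^N)$.
\end{proof}

To recover a power of $a_\xi(z)$ below $2$ from \eqref{eq:planch}, we use dyadic multiples of $z$.

\begin{lemma}\label{lem:dyadic}
If $a_\xi(z)>0$, there exists an integer $k\ge0$ with
\[
a_\xi(z)\le\pi2^{-k}\qquad\text{and}\qquad a_\xi(2^kz)^2\ge2 .
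\]
\end{lemma}

\begin{proof}
Let $\theta\in[-\pi,\pi]\setminus\{0\}$ be congruent to $\xi\cdot z$ modulo $2\pi$, and choose $k\ge0$ with $\frac\pi2<2^k|\theta|\le\pi$. Then $a_\xi(z)\le|\theta|\le\pi2^{-k}$ and $a_\xi(2^kz)^2=2-2\cos(2^k\theta)\ge2$.
\end{proof}

We now come to the central estimate.

\begin{prop}\label{prop:key}
For $1<p\le2$, inequality \eqref{eq:key-intro} holds with a constant $C_p$ depending only on $p$.
\end{prop}

\begin{proof}
For $p=2$, this is \eqref{eq:planch}. So let $1<p<2$, $z\ne0$, $u\in L^p(\R^N)$ and $v:=Mu$. We define
\[
w(x):=\sup_{n\in\N}\frac1n\sum_{l=-n}^{n-1}|\Delta_zu(x+lz)|\qquad\text{for }x\in\R^N .
\]
Let $S:=\{x\in\R^N:0\le x\cdot z<|z|^2\}$, so that $\R^N$ is the disjoint union of the slabs $S+lz$, $l\in\Z$. We apply the Hardy--Littlewood maximal inequality in $\ell^p(\Z)$ to the sequence $(\Delta_zu(x+lz))_l$ and integrate over $x\in S$. This gives
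\begin{equation}\label{eq:max}
\|w\|_p\le H_p\|\Delta_zu\|_p
\end{equation}
with a constant $H_p$ depending only on $p$. Moreover, by telescoping,
\begin{equation}\label{eq:tele}
|u(x\pm nz)-u(x)|\le n\,w(x)\qquad\text{for }x\in\R^N,\ n\in\N .
\end{equation}

To estimate $\|\Delta_{nz}v\|_2^2$, we split the domain of integration according to which of $|u(x)|$ and $|u(x+nz)|$ is larger. In the part where it is the latter, we replace $x$ by $x-nz$. With
\[
G_n^\pm:=\{x\in\R^N\::\:u(x)\ne0,\ |u(x\pm nz)|\le|u(x)|\},
\]
we then deduce from \eqref{eq:pointwise} and \eqref{eq:tele} that
\begin{equation}\label{eq:nz}
\|\Delta_{nz}v\|_2^2\le\sum_\pm\int_{G_n^\pm}|v(x\pm nz)-v(x)|^2\,dx
\le8\int_{\{u\ne0\}}|u|^{p-2}\min\{2|u|,\,nw\}^2\,dx .
\end{equation}
For $a,b>0$, summing two geometric series yields
\[
\sum_{k\ge0}2^{-kp}\min\{a,2^kb\}^2
\le b^2\sum_{2^k\le a/b}2^{k(2-p)}+a^2\sum_{2^k>a/b}2^{-kp}
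\le c_p\,a^{2-p}b^p
\]
with $c_p:=(1-2^{p-2})^{-1}+(1-2^{-p})^{-1}$, and the resulting inequality is trivial for $b=0$. We use it with $a=2|u(x)|$ and $b=w(x)$. The powers of $|u|$ in \eqref{eq:nz} cancel, and by \eqref{eq:max} we obtain
\[
\sum_{k\ge0}2^{-kp}\|\Delta_{2^kz}v\|_2^2\le16\,c_p\|w\|_p^p\le16\,c_pH_p^p\,\|\Delta_zu\|_p^p .
\]
On the other hand, \eqref{eq:planch} and Lemma~\ref{lem:dyadic} imply that
\[
\sum_{k\ge0}2^{-kp}\|\Delta_{2^kz}v\|_2^2=\int_{\R^N}\sum_{k\ge0}2^{-kp}a_\xi(2^kz)^2\,|\hat v(\xi)|^2\,d\xi
\ge\frac{2}{\pi^p}\int_{\R^N}a_\xi(z)^p|\hat v(\xi)|^2\,d\xi .
\]
The claim follows from the last two estimates.
\end{proof}

We are now in a position to give the

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:main} and~\ref{thm:one}]
In each case, we verify the assumption of Lemma~\ref{lem:transfer}. Let $u\in\cD^{\nu,p}(\R^N)$ with $\|u\|\le1$, and let $v:=Mu$. Since $\nu$ is $\sigma$-finite by $(A_p)$, we may use Tonelli's theorem.

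\smallskip
\emph{Case $1<p\le2$.} Let $m(\xi):=\int a_\xi^p\,d\nu$. Integrating \eqref{eq:key-intro} with respect to $\nu$, we find that
\[
\int_{\R^N}m\,|\hat v|^2\,d\xi\le C_p\,\cE_{\nu,p}(u)\le C_p .
\]

\emph{Case $p>2$.} Let $m(\xi):=\int a_\xi^2g\,d\nu$. By \eqref{eq:pointwise} and H\"older's inequality,
\[
\|\Delta_zv\|_2^2\le p^2\int_{\R^N}\max\{|u(x)|,|u(x+z)|\}^{p-2}|\Delta_zu(x)|^2\,dx\le2p^2\|u\|_p^{p-2}\|\Delta_zu\|_p^2 .
\]
Using \eqref{eq:planch} and H\"older's inequality with respect to $\nu$, we conclude that
\[
\int_{\R^N}m\,|\hat v|^2\,d\xi=\int_{\R^N}\|\Delta_zv\|_2^2\,g(z)\,d\nu(z)
\le2p^2\,\cE_{\nu,p}(u)^{\frac2p}\,\|g\|_{L^{\frac{p}{p-2}}(\nu)}\le2p^2\|g\|_{L^{\frac{p}{p-2}}(\nu)} .
\]

\emph{Case $p=1$.} Let $m(\xi):=\int a_\xi\,\omega(a_\xi)\,d\nu$ and $\omega_k:=\omega(\pi2^{-k})$ for $k\ge0$. The assumptions on $\omega$ imply that $\sum_k\omega_k<\infty$. By Lemma~\ref{lem:dyadic} and the monotonicity of $\omega$,
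\[
a_\xi(z)\,\omega(a_\xi(z))\le\frac\pi2\sum_{k\ge0}2^{-k}\omega_k\,a_\xi(2^kz)^2 .
\]
Moreover, \eqref{eq:pointwise} gives $|\Delta_yv|^2\le8|\Delta_yu|$ for every $y\in\R^N$, so that $\|\Delta_{2^kz}v\|_2^2\le8\cdot2^k\|\Delta_zu\|_1$ by the triangle inequality. Hence, by \eqref{eq:planch},
\[
\int_{\R^N}m\,|\hat v|^2\,d\xi\le\frac\pi2\sum_{k\ge0}2^{-k}\omega_k\int_{\R^N}\|\Delta_{2^kz}v\|_2^2\,d\nu(z)\le4\pi\sum_{k\ge0}\omega_k .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:p1}
Let $N=p=1$ and $u=1_{(0,1)}=Mu$. For $0<z<1$, the left-hand side of \eqref{eq:key-intro} is at least a positive multiple of $z\int_1^{1/z}\xi^{-1}\sin^2(\xi/2)\,d\xi$, which is of order $z\log\frac1z$ as $z\to0$. Since $\|\Delta_zu\|_1=2z$, Proposition~\ref{prop:key} does not extend to $p=1$.
\end{remark}

\begin{remark}\label{rem:density}
Suppose that the absolutely continuous part of $\nu$ has infinite mass. Then there are Borel sets $E_n$ on which $\nu$ is absolutely continuous and such that $2^{np}\le\nu(E_n)<\infty$. By the Riemann--Lebesgue lemma,
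\[
\int_{E_n}a_\xi^2\,d\nu\to2\nu(E_n)\qquad\text{as }|\xi|\to\infty .
\]
This yields \eqref{eq:plane} for $p\le2$, since then $a_\xi^2\le2a_\xi^p$. It also yields \eqref{eq:dini} with $\omega(t)=t$, and \eqref{eq:weight} with $g=\sum_n2^{-n}\nu(E_n)^{\frac2p-1}1_{E_n}$ for $p>2$. So \eqref{eq:emb} is locally compact for every $p\ge1$ for which $(A_p)$ holds. In contrast, \eqref{eq:plane} fails for every finite measure.
\end{remark}

\section{Necessity of the conditions}\label{sec:nec}

Throughout this section, we assume that $\nu$ satisfies $(A_p)$ and that \eqref{eq:emb} is locally compact. We allow complex-valued functions here. Local compactness extends to them by passing to real and imaginary parts. We fix $\phi\in C_c^\infty(\R^N)$ with $\|\phi\|_2=1$ and put
\[
\phi_\xi(x):=e^{i\xi\cdot x}\phi(x)\qquad\text{for }\xi\in\R^N .
\]

\begin{lemma}\label{lem:plane}
Condition \eqref{eq:plane} holds, for any $p\in[1,\infty)$.
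\end{lemma}

\begin{proof}
Suppose that $\int a_{\xi_n}^p\,d\nu$ remains bounded along a sequence with $|\xi_n|\to\infty$. Since
\[
\|\Delta_z\phi_\xi\|_p\le\|\Delta_z\phi\|_p+a_\xi(z)\|\phi\|_p ,
\]
the sequence $(\phi_{\xi_n})_n$ is bounded in $\cD^{\nu,p}(\R^N)$. As the supports are fixed, a subsequence converges in $L^p(\R^N)$. The limit is zero by the Riemann--Lebesgue lemma, which contradicts $\|\phi_{\xi_n}\|_p=\|\phi\|_p>0$.
\end{proof}

This completes the proofs of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:one}. From now on, let $p>2$. By $(A_p)$, the functions $a_\xi^2$ belong to $L^{p/2}(\nu)$. For $R>0$, we let $\cC_R$ be the convex hull of $\{a_\xi^2:|\xi|\ge R\}$, and we put
\begin{equation}\label{eq:dR}
d_R:=\inf_{h\in\cC_R}\|h\|_{L^{p/2}(\nu)} .
\end{equation}

\begin{lemma}\label{lem:random}
We have $d_R\to\infty$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $X$ be the subspace of functions in $\cD^{\nu,p}(\R^N)$ which vanish outside the support of $\phi$. Since $p>2$, it embeds compactly into $L^2(\R^N)$, which in turn embeds continuously into $H^{-1}(\R^N)$. By Ehrling's lemma, for every $\eps>0$ there is $C_\eps>0$ with
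\begin{equation}\label{eq:ehrling}
\|u\|_2^2\le\eps\|u\|^2+C_\eps\|u\|_{H^{-1}}^2\qquad\text{for all }u\in X .
\end{equation}
Furthermore, dominated convergence shows that
\[
\rho(R):=\sup_{|\xi|\ge R}\|\phi_\xi\|_{H^{-1}}^2=\sup_{|\xi|\ge R}\int_{\R^N}\frac{|\hat\phi(\zeta)|^2}{1+|\zeta+\xi|^2}\,d\zeta\to0\qquad\text{as }R\to\infty .
\]

Let $h=\sum_{l=1}^nt_l\,a_{\xi_l}^2\in\cC_R$, where $t_l\ge0$, $\sum_lt_l=1$ and $|\xi_l|\ge R$. With independent, uniformly distributed signs $\sigma_1,\dots,\sigma_n\in\{-1,1\}$, we consider the random functions
\[
P(x):=\sum_{l=1}^n\sigma_l\sqrt{t_l}\,e^{i\xi_l\cdot x}\qquad\text{and}\qquad u:=\phi P\in X .
\]
By the orthogonality of the signs,
\begin{equation}\label{eq:second}
\E\|u\|_2^2=1\qquad\text{and}\qquad\E\|u\|_{H^{-1}}^2=\sum_{l=1}^nt_l\|\phi_{\xi_l}\|_{H^{-1}}^2\le\rho(R).
\end{equation}
Khintchine's inequality provides a constant $K_p$, depending only on $p$, with
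\[
\E|P(x)|^p\le K_p\qquad\text{and}\qquad\E|\Delta_zP(x)|^p\le K_p\,h(z)^{p/2}\qquad\text{for all }x,z\in\R^N .
\]
Since $\Delta_zu=P(\cdot+z)\Delta_z\phi+\phi\,\Delta_zP$, it follows that
\[
\E\|u\|^p\le2^{p-1}K_p\Bigl(\|\phi\|^p+\|\phi\|_p^p\int_{\R^N}h^{p/2}\,d\nu\Bigr).
\]
By Jensen's inequality, we thus have $\E\|u\|^2\le C(1+\|h\|_{L^{p/2}(\nu)})$, where $C$ depends only on $p$, $\nu$ and $\phi$. We now take expectations in \eqref{eq:ehrling}, insert \eqref{eq:second}, and pass to the infimum over $h\in\cC_R$. This gives
\[
1\le C\eps(1+d_R)+C_\eps\,\rho(R).
\]
Hence $\liminf_{R\to\infty}d_R\ge\frac{1}{C\eps}-1$ for every $\eps>0$, and the claim follows.
\end{proof}

It remains to construct the weight.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:random}, there are $R_n>0$ with $d_{R_n}\ge4^n$ for $n\in\N$. The convex set $\cC_{R_n}$ is then disjoint from the open ball of radius $4^n$ around zero in the real space $L^{p/2}(\nu)$. The dual of this space is $L^{\frac p{p-2}}(\nu)$. So the Hahn--Banach theorem yields $g_n\in L^{\frac p{p-2}}(\nu)$ of norm one with
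\[
\int_{\R^N}a_\xi^2\,g_n\,d\nu\ge4^n\qquad\text{for }|\xi|\ge R_n .
\]
The function $g:=\sum_{n\in\N}2^{-n}|g_n|$ is nonnegative and belongs to $L^{\frac p{p-2}}(\nu)$. Moreover, $\int a_\xi^2g\,d\nu\ge2^n$ for $|\xi|\ge R_n$, which is \eqref{eq:weight}.
\end{proof}

\section{Dependence on the exponent}\label{sec:example}

We now apply the criteria to $\nu=\nu_s$. Note that
\[
p<\min\Bigl\{s,\frac{2(s+1)}3\Bigr\}\qquad\Longleftrightarrow\qquad
\begin{cases}s>p&\text{if }p\le2,\\ s>\frac{3p}2-1&\text{if }p>2.\end{cases}
\]

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We start with the positive statements. Given $\xi\in\R^N$ with $|\xi|$ large, choose $m$ such that $|\xi\cdot e_m|$ is maximal, and then $k=k(\xi)\ge2$ with $\frac12(k-1)!\le|\xi\cdot e_m|<\frac12k!$. Then $k(\xi)\to\infty$ as $|\xi|\to\infty$. Moreover, $\frac\pi k\le|\xi\cdot e_m|z_k<\pi$, and therefore
\begin{equation}\label{eq:lower}
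a_\xi(z_ke_m)=2\sin\frac{|\xi\cdot e_m|z_k}{2}\ge\frac2k .
\end{equation}
Thus $\int a_\xi^p\,d\nu_s\ge2^pk^{s-p}$, so \eqref{eq:plane} holds if $s>p$. For $1<p\le2$, this gives local compactness by Theorem~\ref{thm:main}(i). If $p=1<s$, then \eqref{eq:lower} yields \eqref{eq:dini} for $\omega(t)=t^\gamma$ with $0<\gamma<s-1$, and Theorem~\ref{thm:one} applies. If $p>2$ and $s>\frac{3p}2-1$, we may choose $\beta$ with
\[
\frac{(s+1)(p-2)}{p}<\beta<s-2
\]
and define $g(z_ke_m):=k^{-\beta}$ for all $k$ and $m$. The first inequality implies that $g\in L^{\frac p{p-2}}(\nu_s)$. By the second one and \eqref{eq:lower}, we have $\int a_\xi^2g\,d\nu_s\ge4k(\xi)^{s-\beta-2}\to\infty$. So Theorem~\ref{thm:main}(ii) applies.

For the negative statements, we use the frequencies $\xi_l:=(l-1)!\,e_1$, $l\ge2$. We have $a_{\xi_l}(z_ke_m)=0$ if $m\ne1$ or $k<l$, while
\begin{equation}\label{eq:upper}
a_{\xi_l}(z_ke_1)\le2\pi\frac{(l-1)!}{k!}\le\frac{2\pi}{k}\,2^{l-k}\qquad\text{for }k\ge l .
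\end{equation}
If $s\le p$, it follows that
\[
\int_{\R^N}a_{\xi_l}^p\,d\nu_s\le(2\pi)^p\sum_{k\ge l}k^{s-p}2^{p(l-k)}\le2(2\pi)^p\qquad\text{for all }l\ge2 .
\]
Hence \eqref{eq:plane} fails, and so does local compactness by Lemma~\ref{lem:plane}.

Finally, let $p>2$ and $s\le\frac{3p}2-1$. We consider
\[
h_n:=\frac1n\sum_{l=n+1}^{2n}a_{\xi_l}^2\in\cC_{n!}\qquad\text{for }n\in\N .
\]
On the atoms of $\nu_s$, this function vanishes except at the points $z_ke_1$ with $k>n$. There, \eqref{eq:upper} gives
\[
h_n(z_ke_1)\le\frac{4\pi^2}{nk^2}\sum_{l\le\min\{k,2n\}}4^{l-k}\le\frac{8\pi^2}{nk^2}\,4^{-(k-2n)_+} .
\]
Since $s-p\le\frac p2-1$, we obtain
\[
\int_{\R^N}h_n^{p/2}\,d\nu_s\le\Bigl(\frac{8\pi^2}{n}\Bigr)^{\frac p2}\sum_{k>n}k^{\frac p2-1}\,2^{-p(k-2n)_+}\le C
\]
with $C$ independent of $n$. So the numbers $d_{n!}$ defined by \eqref{eq:dR} remain bounded, and \eqref{eq:emb} is not locally compact by Lemma~\ref{lem:random}.
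\end{proof}

\section{Unbounded sets and nonvanishing}\label{sec:nonvan}

In this section, we let $1\le p<\infty$ and assume $(A_p)$. The proof of Theorem~\ref{thm:equiv} is based on the following estimate, which is obtained by the usual localization on unit cubes.

\begin{lemma}\label{lem:thin}
Suppose that \eqref{eq:emb} is locally compact. Then there is a nondecreasing function $\eta:[0,1]\to[0,\infty)$ with $\eta(r)\to0$ as $r\to0$ such that
\[
\int_E|u|^p\,dx\le\eta\Bigl(\,\sup_{k\in\Z^N}|E\cap Q_k|\Bigr)\|u\|^p
\]
for all $u\in\cD^{\nu,p}(\R^N)$ and all measurable sets $E\subset\R^N$.
\end{lemma}

\begin{proof}
Relatively compact subsets of $L^p(Q_0)$ have uniformly integrable $p$-th powers. Therefore
\[
\eta_0(r):=\sup\Bigl\{\int_F|v|^p\,dx\::\:\|v\|\le1,\ F\subset Q_0\text{ measurable},\ |F|\le r\Bigr\}\to0\qquad\text{as }r\to0 .
\]
By translation invariance, $Q_0$ may be replaced by any $Q_k$ in this definition. Let $\zeta\in C_c^\infty(\R^N)$ satisfy $\zeta\equiv1$ on $Q_0$, and put $\zeta_k:=\zeta(\cdot-k)$ for $k\in\Z^N$. Since the supports of these functions have bounded overlap,
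\[
\sum_k|\zeta_k(x)|^p\le C\qquad\text{and}\qquad\sum_k|\Delta_z\zeta_k(x)|^p\le C\min\{1,|z|^p\}\qquad\text{for }x,z\in\R^N .
\]
From $(A_p)$ and the identity
\begin{equation}\label{eq:product}
\Delta_z(\zeta_ku)=\zeta_k(\cdot+z)\,\Delta_zu+u\,\Delta_z\zeta_k ,
\end{equation}
we deduce that $\sum_k\|\zeta_ku\|^p\le C'\|u\|^p$ with $C'$ independent of $u$. With $r:=\sup_k|E\cap Q_k|$, it follows that
\[
\int_E|u|^p\,dx=\sum_k\int_{E\cap Q_k}|\zeta_ku|^p\,dx\le\eta_0(r)\sum_k\|\zeta_ku\|^p\le C'\eta_0(r)\|u\|^p .
\]
So we may take $\eta=C'\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Clearly, (b) implies (a). Assume (a), and let $\Omega$ be as in (b). Then $\sup_k|(\Omega\setminus B_R)\cap Q_k|\to0$ as $R\to\infty$. By Lemma~\ref{lem:thin}, the compact operators $R_{\Omega\cap B_R}:\cD^{\nu,p}(\R^N)\to L^p(\R^N)$ therefore converge to $R_\Omega$ in the operator norm. This proves (b).

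Next, assume (a), and let $(u_n)_n$ be a bounded sequence for which (c)(i) fails. After passing to a subsequence, there is $\eps>0$ such that the integrals of $|u_n|^p$ over $E_n:=\{|u_n|\ge\eps\}$ are bounded away from zero. By Lemma~\ref{lem:thin}, there are $\delta>0$ and $x_n\in\Z^N$ with $|E_n\cap Q_{x_n}|\ge\delta$ for all $n$. The functions $v_n:=u_n(\cdot+x_n)$ are bounded in $\cD^{\nu,p}(\R^N)$. By (a) and a diagonal argument, a subsequence converges to a function $u$ in $L^p_{loc}(\R^N)$ and almost everywhere. Fatou's lemma gives $u\in\cD^{\nu,p}(\R^N)$, and
\[
\int_{Q_0}|u|^p\,dx=\lim_{n\to\infty}\int_{Q_0}|v_n|^p\,dx\ge\eps^p\delta>0 .
\]
Hence (c)(ii) holds.

Finally, suppose that (a) fails. Then there are a compact set $K$ and a bounded sequence $(v_n)_n$ in $\cD^{\nu,p}(\R^N)$ such that $(R_Kv_n)_n$ has no convergent subsequence in $L^p(\R^N)$. Let $u_n:=\chi v_n$, where $\chi\in C_c^\infty(\R^N)$ equals $1$ on $K$. By the product rule as in \eqref{eq:product}, the sequence $(u_n)_n$ is bounded in $\cD^{\nu,p}(\R^N)$. It is supported in a fixed ball $B$ and has no convergent subsequence in $L^p(\R^N)$.

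Property (c)(i) would give $\limsup_n\|u_n\|_p^p\le\eps^p|B|$ for every $\eps>0$, hence $u_n\to0$ in $L^p(\R^N)$, which is impossible. If (c)(ii) holds along a subsequence, then the points $x_n$ are bounded along it, since $u\ne0$. We may thus assume that $x_n\to x$. The functions $u_n(\cdot+x_n)$ are then supported in a fixed ball, so they converge to $u$ in $L^p(\R^N)$. Consequently, $u_n\to u(\cdot-x)$ in $L^p(\R^N)$, which is again impossible. So (c) fails.
\end{proof}

\end{document}
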